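\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\div}{{\rm div}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline{\partial}}

\title{On the tangential cone condition and global convergence of Landweber's method for impedance tomography with weighted Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that electrical impedance tomography satisfies the tangential cone condition down to the resolution limit, once the Cauchy data are multiplied by exponential weights and compared as subspaces. This holds in every dimension $n\ge2$, on arbitrarily large Sobolev balls, and with an arbitrarily small cone constant. Landweber's method for this misfit therefore converges from every initial guess as the noise level tends to zero, with the optimal logarithmic rate. For small noise, the associated Tikhonov functional has only one critical point in any given ball around the solution.
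\end{abstract}

\section{Introduction}
Electrical impedance tomography, posed mathematically by Calder\'on \cite{Ca80}, asks for the conductivity $\gamma$ in
\begin{equation}\label{maineq}
\div(\gamma\nabla u)=0\quad\text{in }\Omega\subset\R^n,\qquad u=f\quad\text{on }\partial\Omega,
\end{equation}
given the Dirichlet-to-Neumann map $\Lambda_\gamma f=\gamma\partial_\nu u|_{\partial\Omega}$ up to an error $\delta$. In computations one usually writes this as an equation $F(x)=y$ between Hilbert spaces and decreases $\|F(x)-y\|^2$ iteratively. The basic scheme is gradient descent, known in this context as Landweber's method. Its convergence theory \cite{HNS95} rests on the strong tangential cone condition
\begin{equation}\label{stc}
\|F(\tilde x)-F(x)-F'[x](\tilde x-x)\|\le\eta\,\|F(\tilde x)-F(x)\|,\qquad \eta<\tfrac12. \tag{stc}
\end{equation}

For $F(\gamma)=\Lambda_\gamma-\Lambda_1$, this condition is known locally on certain finite-dimensional classes \cite{LeRi08,HQS12}, with a radius that deteriorates under refinement. Kindermann \cite{Ki21}, whose paper is our starting point, proved it for nearby conductivities that are ordered or whose difference satisfies a source condition. He emphasized that the convergence of Landweber's method for general conductivities lacks a proof. Kaltenbacher \cite{Ka24} replaced \eqref{stc} by a range invariance condition for a relaxed problem, and obtained rates for variational and local Newton-type methods.

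Global results have been obtained by other means. Direct methods \cite{Na88,No88,No09,KLMS09} solve integral equations for the exponentially growing solutions of \cite{SU87}. Convexification by Carleman weights has been carried out for approximate models, which involve a truncated series or a viscosity term \cite{KLZ19,KLY25}. There are convex reformulations for finitely many unknowns \cite{Ha23,ZZH26}. Closest to our work is that of Alberti and Santacesaria \cite{AS19}. For $n\ge3$, they write a scattering transform as the Fourier transform plus a contraction, and deduce a globally convergent fixed-point iteration on a known finite-dimensional space.

We prove a cone condition, and global convergence of Landweber's method, for the infinite-dimensional problem. The iteration and the measurements are the usual ones, but we change the way in which data are compared. We multiply the Cauchy pairs $(f,\Lambda f)$ by a real weight $e^{-\tau\varphi}$ and take the orthogonal projector onto the resulting subspace of $L^2(\partial\Omega)^2$. The misfit is a Hilbert--Schmidt distance between such projectors, averaged over a family of linear or quadratic functions $\varphi$. The unknown $x$ is $\log\sqrt\gamma$ for $n=2$ and $\Delta\sqrt\gamma/\sqrt\gamma$ for $n\ge3$. For conductivities in $H^s$, the resulting forward operator $F_\tau$ satisfies
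\begin{equation}\label{cone}
\|F_\tau(\tilde x)-F_\tau(x)-F_\tau'[x](\tilde x-x)\|
\le\eta\big(\|F_\tau(\tilde x)-F_\tau(x)\|+\tau^{1-s}\|\tilde x-x\|_X\big)
\end{equation}
on any ball and with any $\eta>0$, provided that $\tau$ is large (Theorem~\ref{th:cone}). The noise permits $\tau\sim|\log\delta|$, and then the last term is of the size of the error that no method can avoid.

The main consequence is Theorem~\ref{th:land}. From any initial guess and for small $\delta$, Landweber's method stops after $O(|\log\delta|^{2s-2})$ steps, with an $H^t$-error of order $|\log\delta|^{t-s}$ for $1\le t\le s$. This rate is optimal. No smallness, monotonicity or source condition is assumed, and the algorithm uses no bound on the solution. We make no claim about \eqref{stc} for the unweighted operator $\Lambda_\gamma-\Lambda_1$.

Several ideas in the proofs come from uniqueness theory. For $n\ge3$ we use the solutions of \cite{SU87}, H\"ahner's Green operator \cite{Hae96}, and, in the spirit of \cite{HT13}, Fourier weights adapted to the symbol together with an average over directions. For $n=2$ we use Bukhgeim's quadratic phases \cite{Bu08}, their relation to a Schr\"odinger group \cite{AFR16}, and the first-order system of \cite{BU97}.

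\section{Problem setup and operator estimates}
Points of $\R^n$ are denoted by $z$, and $\R^2$ is identified with $\C$. We write $\|\cdot\|_p$ for $L^p$-norms and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{assumption}
The domain $\Omega$ is the unit ball, and $D=\{|z|\le r\}$ with $0<r<1$. We have $s>1$ if $n=2$, and $s>\frac n2+2$ if $n\ge3$. Conductivities satisfy $\log\gamma\in H^s_D$, the space of real functions in $H^s(\R^n)$ supported in $D$.
\end{assumption}
Other domains reduce to this one; see Remark~\ref{rem:end}. We also put $D'=\{|z|\le\frac{1+r}2\}$. The unknown $x$, its space $X$, and two weaker norms are as follows:
\[
\begin{array}{l|cccc}
 & x & X & \|\cdot\|_0 & \|\cdot\|_*\\ \hline
n=2 & \log\sqrt\gamma & H^s_D & H^1 & H^1\\
n\ge3 & q=\Delta\sqrt\gamma/\sqrt\gamma & H^{s-2}_D & L^2 & H^{-1}
\end{array}
\]
The ball $B_R=\{\|x\|_X\le R\}$ is compact for $\|\cdot\|_0$. For $\tau\ge1$ we set
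\[ \eps=\tau^{1-s},\qquad |h|_\tau=\|h\|_*+\eps\|h\|_X. \]

Let $\HH=L^2(\partial\Omega)^2$ and $J(f,g)=(-g,f)$. Suppose that $\Lambda-\Lambda_1$ is bounded on $L^2(\partial\Omega)$ and vanishes on constants. The weighted Cauchy data of $\Lambda$ are the closed subspaces
\begin{align*}
\CC^a(\Lambda)&=\{e^{-\tau a\cdot z}(f,\tau^{-1}\Lambda f)\}, & a&\in\mathcal A=S^{n-1} &&(n\ge3),\\
\CC^a(\Lambda)&=\{e^{-\tau\,{\rm Re}(z-a)^2}(\Lambda f,-\partial_\theta f)\}, & a&\in\mathcal A=\Omega &&(n=2)
\end{align*}
of $\HH$, where $f$ runs through $H^1(\partial\Omega)$ and $\partial_\theta$ is the tangential derivative. With $P^a(\Lambda)$ the orthogonal projector onto $\CC^a(\Lambda)$, we define
\begin{equation}\label{defF}
\Psi_\tau(\Lambda)(a)=\begin{cases}
\tau^{2-\frac n2}\big(P^a(\Lambda)-P^a(\Lambda_1)\big),& n\ge3,\\[2pt]
\frac\tau2\big(P^a(\Lambda)+JP^a(\Lambda)J\big),& n=2,
\end{cases}
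\qquad F_\tau(x)=\Psi_\tau(\Lambda_\gamma).
\end{equation}
The data space is $Y=L^2(\mathcal A;HS(\HH))$. For $n\ge3$, the Cauchy data of \eqref{maineq} coincide with those of $\Delta u=qu$, and we use the latter to define $F_\tau(q)$ for general $q\in X$.

\begin{remark}\rm
For $n\ge3$ the misfit is built from sums like the one in \cite{Ki21}, with adapted Dirichlet data. Indeed, $\|\tilde P-P\|_{HS}^2=\|(I-P)\tilde P\|_{HS}^2+\|(I-\tilde P)P\|_{HS}^2$, and $\CC^a(\Lambda)^\perp=J\CC^{-a}(\Lambda)$ for selfadjoint $\Lambda$. Thus the first term is
\[ \tau^{-2}\sum_{i,j}|\langle(\tilde\Lambda-\Lambda)f_i,g_j\rangle|^2, \]
where the weighted Cauchy pairs of the $f_i$ and the $g_j$ are orthonormal bases of $\CC^a(\tilde\Lambda)$ and $\CC^{-a}(\Lambda)$.
\end{remark}

Constants $C_0$ and $L$ depend only on $n,s,r$ and fixed cutoff functions. Constants $C,c>0$, and the meaning of ``large $\tau$'', may also depend on $R$. No constant depends on $\tau$ or $a$. This section shows that, for large $\tau$, the map $F_\tau:B_R\to Y$ is smooth and satisfies
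\begin{align}
\|F_\tau'[x]h\|&\le L\|h\|_X,\qquad \|F_\tau'[x]h\|\le C\|h\|_0,\label{E1}\\
\|F_\tau''[x](h,h)\|&\le\omega(\tau)\,\|h\|_X\,|h|_\tau,\label{E2}\\
|\tilde x-x|_\tau&\le C\big(\|F_\tau(\tilde x)-F_\tau(x)\|+\eps\|\tilde x-x\|_X\big)\label{E3}
\end{align}
for $x,\tilde x\in B_R$ and $h\in X$. Here $\omega(\tau)\to0$ as $\tau\to\infty$, for fixed $R$. We begin with a fact about projectors.

\begin{lemma}\label{le:proj}
Let $P$ be an orthogonal projector. For $\|K\|\le\frac12$, let $\Pi(K)$ be the orthogonal projector onto the range of $(I+K)P$. Then $\Pi$ is smooth,
\[ \|\Pi'[K]A\|_{HS}\le C_0\|A\|_{HS},\qquad \|\Pi''[K](A,B)\|_{HS}\le C_0\|A\|\,\|B\|_{HS}, \]
and $\Pi'[0]A=(I-P)AP+PA^*(I-P)$.
\end{lemma}
\begin{proof}
With $Z=(I+K)P$ we have $Z^*Z+I-P\ge\frac14I$ and
\[ \Pi(K)=Z(Z^*Z+I-P)^{-1}Z^*. \]
Differentiate this product. Each term contains every direction, or its adjoint, exactly once, and all other factors are uniformly bounded.
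\end{proof}

We first treat $n\ge3$, where we complexify $\HH$; this does not change any norm of an operator. For $a\in S^{n-1}$, let $\Sigma_a$ be the unit sphere of $a^\perp$, and put
\[ \Delta_a=e^{-\tau a\cdot z}\Delta e^{\tau a\cdot z}=(\nabla+\tau a)^2,\qquad
\tr_av=\big(v,\ \tau^{-1}\partial_\nu v+(a\cdot\nu)v\big)\big|_{\partial\Omega}. \]
The weighted Cauchy data of $q$ are the traces $\tr_av$ of the solutions of $\Delta_av=qv$. With $[(f,g),(f',g')]=\int_{\partial\Omega}(gf'-fg')$, Green's formula reads
\begin{equation}\label{green}
\int_\Omega(v'\Delta_av-v\,\Delta_{-a}v')\,dz=\tau\,[\tr_av,\tr_{-a}v'].
\end{equation}

We use the following theorem of \cite{BRV97,CS97}. If $d\ge2$ and $V\ge0$ is a radial function on $\R^d$, then
\[ \int_{\R^d}\Big|\int_{S^{d-1}}g(\theta)e^{i\theta\cdot y}d\theta\Big|^2V(y)\,dy
\le C_d\,\|g\|_2^2\,\sup_{\text{lines }\ell}\int_\ell V. \]
The projection onto $a^\perp$ sends the surface measure of $\partial\Omega$ to the density $2(1-|y|^2)^{-1/2}$ on $|y|<1$, whose line integrals are at most $2\pi$. Taking $d=n-1$ and rescaling, we obtain
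\begin{equation}\label{ext}
\Big\|\int_{\Sigma_a}g(\theta)e^{i\lambda\theta\cdot z}d\theta\Big\|_{L^2(\partial\Omega)}
\le C_0\lambda^{1-\frac n2}\|g\|_{L^2(\Sigma_a)},\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{le:int}
Let $O\subset\R^n$ be open, $\chi\in C_c^\infty(O)$, and $\Delta_av=0$ in $O$. Then
\[ \tau^{1-\frac n2}\|\chi v\|_\infty+\|\tr_a(\chi v)\|_\HH\le C_0\|v\|_{L^2(O)}. \]
\end{lemma}
\begin{proof}
Write $\xi=\xi_1a+\lambda\theta$ with $\lambda>0$ and $\theta\in\Sigma_a$, and let
\[ M(\xi)=1+{\rm dist}(\xi,\tau\Sigma_a)=1+|\tau-\lambda+i\xi_1|. \]
The symbol of $\Delta_a$ is $p(\xi)=(\tau-\lambda+i\xi_1)(\tau+\lambda+i\xi_1)$, so that $|p|\ge(M-1)\max(\tau,|\xi|)$. From $\Delta_a(\chi v)=2(\nabla+\tau a)\cdot(v\nabla\chi)-v\Delta\chi$ we get
\[ M|\widehat{\chi v}|\le C_0\big(|\widehat{\chi v}|+|\widehat{v\nabla\chi}|+|\widehat{v\Delta\chi}|\big). \]
Induction on the power of $M$, for all cutoffs at once, shows that $w=\chi v$ satisfies $\|M^n\hat w\|_2\le C_0\|v\|_{L^2(O)}$.

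Since $\lambda\le|\xi|\le\tau M$, we have $\int M^{-2n}d\xi\le C_0\tau^{n-2}$, and the Cauchy--Schwarz inequality bounds $\|w\|_\infty$. Fourier inversion and \eqref{ext} give
\[ \|w\|_{L^2(\partial\Omega)}\le C_0\iint\lambda^{\frac n2-1}\|\hat w(\xi_1a+\lambda\,\cdot)\|_{L^2(\Sigma_a)}\,d\lambda\,d\xi_1\le C_0\|M^2\hat w\|_2, \]
because $\iint M^{-4}d\lambda\,d\xi_1\le C_0$. For $\tau^{-1}\nabla w$ the same holds with $M^3$.
\end{proof}

Following \cite{Hae96}, take a cube of side $2\pi$, centered at $0$, with first axis $a$. Let $G=G_a$ multiply the basis functions $e^{ik\cdot z}$, $k\in\mathbb Z^n+(\frac12,0,\dots,0)$, by $1/p(k)$. Since $|p(k)|\ge2\tau|k_1|\ge\tau$, this is a right inverse of $\Delta_a$ on $L^2$ of the cube, and $\|G\|\le\tau^{-1}$.

Define $W=\tr_aG$ on $L^2(D')$. For $\phi\in\HH$, put $U\phi=v|_D$, where $\Delta_av=0$ and $\tr_av=P^a(\Lambda_1)\phi$. Finally, let $U_q=(I-Gq)^{-1}U$, with the inverse taken on $L^2(D)$.

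\begin{lemma}\label{le:WU}
For $q\in B_R$, $h\in X$ and large $\tau$, we have $\|W\|\le C_0\tau^{-1}$, $\|U_q\|\le C_0$, and
\[ \|U_q\|_{HS}\le C_0\tau^{\frac n2-1},\qquad \|hU_q\|_{HS}\le C\tau^{\frac n2-1}\|h\|_2. \]
\end{lemma}
\begin{proof}
The bound for $W$ is Lemma~\ref{le:int} on the shell $\{\frac{1+r}2<|z|<2\}$. Taking $v'=G_{-a}f$ with $f\in L^2(D')$ in \eqref{green}, we obtain $\|v\|_{L^2(D')}\le C_0\|\phi\|$. Hence $\|U\|\le C_0$, and $\|U\phi\|_\infty\le C_0\tau^{\frac n2-1}\|\phi\|$ by Lemma~\ref{le:int}.

If an operator $Z$ maps $\HH$ into $C(D)$ with norm $b$, then $\sum_j|Z\phi_j(z)|^2\le b^2$ for any orthonormal basis $(\phi_j)$, and so $\|hZ\|_{HS}\le b\|h\|_2$. As $\|Gq\|\le\frac12$, only the last estimate remains to be shown.

Let $v=U_q\phi$, which is continuous on $D$ by elliptic regularity. Then $v=U\phi+\rho$ with $\rho=G(qv)$. The interior estimate for $\Delta_a\rho=qv$ on balls of radius $1/\tau$ gives
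\[ \|\rho\|_{L^\infty(D)}\le C_0\big(\tau^{\frac n2}\|\rho\|_2+\tau^{-2}\|qv\|_\infty\big)
\le C\tau^{\frac n2-1}\|\phi\|+C\tau^{-2}\|v\|_\infty. \]
Absorbing the last term, we find $\|U_q\phi\|_\infty\le C\tau^{\frac n2-1}\|\phi\|$.
\end{proof}

\begin{theorem}\label{th:high}
For $n\ge3$, the estimates \eqref{E1}--\eqref{E3} hold with $\omega(\tau)=C\tau^{-\beta}$, where $\beta=\min(1,s-2-\frac n2)$.
\end{theorem}
\begin{proof}
Put $m=s-2>\frac n2$. A function $v$ solves $\Delta_av=qv$ exactly when $v-G(qv)$ is annihilated by $\Delta_a$. The weighted Cauchy data of $q$ are therefore $(I+K_q)\CC^a(\Lambda_1)$, where $K_q=WqU_q$ has norm $O(\tau^{-1})$. Their projector is $P_q=\Pi(K_q)$. It is continuous in $a$, and $P_q-P_0\in HS(\HH)$ is smooth in $q$, uniformly in $a$. Thus $F_\tau$ is smooth. We have
\[ K_q'h=W(I-qG)^{-1}hU_q,\qquad K_q''(h,h)=2W(I-qG)^{-1}hG(I-qG)^{-1}hU_q. \]
Lemmas~\ref{le:proj} and~\ref{le:WU} now give
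\begin{gather*}
\|F_\tau'[q]h\|\le C_0\|h\|_\infty,\qquad \|F_\tau'[q]h\|\le C\|h\|_2,\\
\|F_\tau''[q](h,h)\|\le C\tau^{-1}\|h\|_\infty\|h\|_2.
\end{gather*}
This proves \eqref{E1}. For $h\ne0$ define $\lambda$ by $|h|_\tau=\lambda^{-m-1}\|h\|_X$, so that $\frac12\le\lambda\le\tau$. Splitting $\hat h$ at $|\xi|=\lambda$ gives $\|h\|_2\le C_0\lambda|h|_\tau$ and $\|h\|_\infty\le C_0\lambda^{\frac n2-m}\|h\|_X$. Since $\tau^{-1}\lambda^{1+\frac n2-m}\le C_0\tau^{-\beta}$, we obtain \eqref{E2}.

For \eqref{E3}, let $h=\tilde q-q$. For $\theta\in\Sigma_a$, the function $e_\theta=e^{i\tau\theta\cdot z}$ is annihilated by $\Delta_{\pm a}$. Define solutions by
\[ v_\theta=e_\theta+G_a(\tilde qv_\theta),\qquad v'_{\theta'}=e_{-\theta'}+G_{-a}(qv'_{\theta'}). \]
By \eqref{green}, the functional $[\,\cdot\,,\tr_{-a}v'_{\theta'}]$ vanishes on the range of $P_q$, and
\[ k_a(\theta,\theta'):=\int h\,v_\theta v'_{\theta'}\,dz=\tau\big[(P_{\tilde q}-P_q)\tr_av_\theta,\ \tr_{-a}v'_{\theta'}\big]. \]
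Here $\tr_av_\theta=(I+K_{\tilde q})\big(e_\theta,((i\theta+a)\cdot z)\,e_\theta\big)$. By \eqref{ext}, the operator $g\mapsto\int g(\theta)\,\tr_av_\theta\,d\theta$ from $L^2(\Sigma_a)$ to $\HH$ has norm at most $C\tau^{1-\frac n2}$, and the same holds for $v'$. The $L^2$-norm of a kernel is the Hilbert--Schmidt norm of its operator, so $\|k_a\|_2\le C\tau^{3-n}\|P_{\tilde q}-P_q\|_{HS}$. That is,
\begin{equation}\label{kernel}
\tau^{n-2}\|k_a\|_{L^2(\Sigma_a\times\Sigma_a)}^2\le C\|F_\tau(\tilde q)(a)-F_\tau(q)(a)\|_{HS}^2.
\end{equation}

Next we compare $k_a$ with $\hat h$. The operator $e_{-\theta}Ge_\theta$ is diagonal in a basis of exponentials, so it commutes with derivatives on functions compactly supported in the cube. Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $D$. By interpolation, $\chi e_{-\theta}Ge_\theta\chi$ has norm at most $C_0/\tau$ on the algebra $H^m(\R^n)$. A Neumann series shows that $v_\theta=e_\theta(1+\rho)$ on $D$ with $\|\rho\|_{H^m}\le C/\tau$, and likewise for $v'_{\theta'}$. Thus
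\[ k_a(\theta,\theta')=\hat h(\xi)+\widehat{h\sigma}(\xi),\qquad \xi=\tau(\theta'-\theta),\qquad\|\sigma\|_{H^m}\le C/\tau, \]
where $\sigma$ depends on $a,\theta,\theta'$. With $\langle\xi\rangle^2=1+|\xi|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pointw}
|\hat h(\xi)|^2\le2|k_a(\theta,\theta')|^2+C\tau^{-2}\int|\hat h(\zeta)|^2\langle\xi-\zeta\rangle^{-2m}d\zeta.
\end{equation}

Let $a$, and then $\theta$ and $\theta'$, be uniformly distributed. The law of $\xi$ is rotation invariant, and $|\xi|=2\tau\sin\frac\alpha2$, where the angle $\alpha$ between $\theta$ and $\theta'$ has density proportional to $\sin^{n-3}\alpha$. On $|\xi|\le\tau$, the density of $\xi$ is therefore comparable to $\tau^{2-n}|\xi|^{-2}$. Moreover, since $n\ge3$ and $2m>n$, splitting at $|\xi|=|\zeta|/2$ shows that
\[ \int\langle\xi-\zeta\rangle^{-2m}|\xi|^{-2}d\xi\le C_0\langle\zeta\rangle^{-2}. \]
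We average \eqref{pointw} over the set $|\xi|\le\tau$ and use \eqref{kernel}:
\[ \int_{|\xi|\le\tau}|\hat h(\xi)|^2|\xi|^{-2}d\xi\le C\|F_\tau(\tilde q)-F_\tau(q)\|^2+C\tau^{-2}\|h\|_{H^{-1}}^2. \]
The frequencies $|\xi|>\tau$ contribute at most $\eps^2\|h\|_X^2$ to $\|h\|_{H^{-1}}^2$. For large $\tau$ the last term above can be absorbed, and \eqref{E3} follows.
\end{proof}

We turn to $n=2$. Let $T$ and $\bar T$ be the convolutions with $1/(\pi z)$ and $1/(\pi\bar z)$. They invert $\db$ and $\partial$, and they map $L^{4/3}(\C)$ into $L^4(\C)$. With
\[ e_a(z)=e^{-2i\tau\,{\rm Im}(z-a)^2}=e^{-4i\tau(z_1-a_1)(z_2-a_2)} \]
we define seminorms of $g\in L^2(D)$ by
\begin{gather*}
b_g(a)=\sum_{j\ge0}\big(\|T(ge_a\bar z^j)\|_4+\|\bar T(ge_az^j)\|_4\big),\\
[g]_\tau=\sup_{a\in\Omega}b_g(a)+\tau^{\frac12}\|b_g\|_{L^4(\Omega)}.
\end{gather*}
The first bound in the next lemma is of a type known for the planar scattering transform; see \cite{Br01,NRT20}.

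\begin{lemma}\label{le:osc}
We have $[g]_\tau\le C_0\|g\|_2$. Moreover, $[g]_\tau\to0$ as $\tau\to\infty$, uniformly on compact subsets of $L^2(D)$.
\end{lemma}
\begin{proof}
We treat $T$; the argument for $\bar T$ is the same. Clearly $\|T(ge_a)\|_4\le C_0\|g\|_2$. For fixed $z$, the number $|T(ge_a)(z)|$ is the modulus of the Fourier transform of $ge_0/(\pi(z-\cdot))$ at $-4\tau(a_2,a_1)$. The Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities give
\[ \tau^2\iint|T(ge_a)(z)|^4\,da\,dz\le C_0\big\||g|^{4/3}*|z|^{-4/3}\big\|_3^3\le C_0\|g\|_2^4. \]
Since $\|g\bar z^j\|_2\le r^j\|g\|_2$, the first claim follows.

By this uniform bound, it suffices to prove the second claim for a fixed smooth $g$ supported in $D$. Let $\chi$ be a cutoff around $a$ at scale $\tau^{-1/2}$, and put $g_1=(1-\chi)g/(2(\bar z-\bar a))$. As $\db e_a=2\tau(\bar z-\bar a)e_a$, we have
\[ T(ge_a)=T(\chi ge_a)+\tau^{-1}\big(g_1e_a-T(e_a\db g_1)\big). \]
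Here $\|\chi g\|_{4/3}\le C_0\tau^{-3/4}\|g\|_\infty$ and $\|g_1\|_4+\|\db g_1\|_{4/3}\le C_0\tau^{1/4}\|g\|_{C^1}$. Hence $\|T(ge_a)\|_4\le C_0\tau^{-3/4}\|g\|_{C^1}$. The norms $\|g\bar z^j\|_{C^1}$ are summable, so $[g]_\tau=O(\tau^{-1/4})$.
\end{proof}

\begin{theorem}\label{th:plane}
The estimates \eqref{E1}--\eqref{E3} hold for $n=2$.
\end{theorem}
\begin{proof}
Identify $(f,g)\in\HH$ with $f+ig$, keeping the real inner product. Then $J$ is multiplication by $i$, and $\frac12(P+JPJ)$ is the antilinear part of $P$.

Put $Q=-\partial x$. Since $x\in W^{1,p}$ for some $p>2$, real solutions $u$ of \eqref{maineq} are in $W^{2,p}_{\rm loc}$, and $\psi=\sqrt\gamma\,\partial u$ satisfies $\db\psi=Q\bar\psi$. Conversely, if $\psi\in L^4_{\rm loc}$ satisfies this equation, then $\db(\psi/\sqrt\gamma)$ is real, so $\psi$ arises from a real solution $u$. On the boundary, $2z\psi=\Lambda_\gamma f-i\partial_\theta f$. Now put $w=e^{-\tau(z-a)^2}\psi$. Up to multiplication by a unimodular function independent of $x$, which affects none of our estimates, $\CC^a(\Lambda_\gamma)$ consists of the $L^2$ boundary values of the solutions of
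\[ \db w=M_Qw,\qquad M_gw:=ge_a\bar w. \]
This equation says that $w-TM_Qw$ is holomorphic.

As $x$ runs through $B_R$, the function $Q$ stays in a compact subset of $L^2(D)$. The operators $TM_Q$ are uniformly bounded on $L^4(D)$. They tend to zero strongly, uniformly in $a$ and $Q$, because $\|TM_Qw\|_4\le[Q\bar w]_\tau$ for bounded $w$. They also map the unit ball into one compact set, since $T$ is compact on $L^4(D)$ and the functions $Q$ can be approximated in $L^2$ by finitely many bounded ones. Hence $\|(TM_Q)^2\|\to0$ uniformly. For large $\tau$, the operator
\[ B=M_Q(I-TM_Q)^{-1}:L^4(D)\to L^{4/3}(D) \]
and its derivatives with respect to $Q\in L^2(D)$ are thus uniformly bounded.

Let $P_0$ be the projector onto the Hardy space. In this proof, $U\phi$ is the holomorphic extension of $P_0\phi$, restricted to $D$, and
\[ Wf=Tf|_{\partial\Omega}=\frac1\pi\sum_{l\ge0}z^{-l-1}\int_D\zeta^lf(\zeta)\,d\zeta, \]
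where $d\zeta$ is area measure. The Cauchy data form the range of $(I+S)P_0$, with
\[ S=WBU=\underbrace{WM_QU}_{S_1}+\underbrace{WM_Q(TM_QU)}_{S_2}+\underbrace{(WM_QT)B(TM_QU)}_{S_3}. \]
For bounded $Z:L^4(D)\to\HH$ we claim that
\[ \|ZTM_gU\|_{HS}\le C_0\|Z\|b_g,\qquad \|WM_gU\|_{HS}+\|WM_gT\|_{L^{4/3}\to\HH}\le C_0b_g. \]
The two Hilbert--Schmidt bounds follow by testing on $z^j$ and $iz^j$; note that $\|Wf\|\le C_0\|Tf\|_{L^4(\C)}$, as $Tf$ is holomorphic outside $D$. The last bound follows from $\int\zeta^lge_a\overline{Tf}=-\int\bar f\,\bar T(ge_a\zeta^l)$.

Write $c_g=b_g+\|g\|_2b_Q$. Differentiating with respect to $Q$ in directions $g,k$, we obtain
\begin{gather*}
\|S\|_{HS}\le Cb_Q,\qquad\|S'g\|_{HS}\le Cc_g,\\
b_Q\|S_2''(g,k)\|_{HS}+\|S_3''(g,k)\|_{HS}\le Cc_gc_k.
\end{gather*}
In particular $\|S\|\le\frac12$ for large $\tau$. Since $S=(I-P_0)SP_0$, Lemma~\ref{le:proj} gives $\Pi(S)=P_0+S+S^*+\Theta(S)$, where $\Theta'[0]=0$ and $\Theta''=\Pi''$. The operators $P_0$ and $S_2$ are complex linear and drop out of \eqref{defF}, while $S_1$ is antilinear. Thus
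\[ F_\tau(x)=\tau(S_1+S_1^*)+\tau\big(S_3+S_3^*+\Theta(S)\big)_{\rm antilinear}. \]
The first term is linear in $x$. The second derivative of $\Theta(S)$ is $\Pi''[S](S'g,S'k)+\Theta'[S]S''(g,k)$, and $\|\Theta'[S]A\|_{HS}\le Cb_Q\|A\|_{HS}$. The second derivative of $F_\tau$ is therefore bounded, at each $a$, by $C\tau c_gc_k$. By Lemma~\ref{le:osc}, $\omega_0(\tau)=\sup\{[\partial h]_\tau:\|h\|_X\le1\}$ tends to zero, and H\"older's inequality in $a$ yields
\[ \|F_\tau''[x](h_1,h_2)\|\le C\omega_0(\tau)\|h_1\|_*\|h_2\|_X. \]
This proves \eqref{E2}. It also gives $\|(F_\tau'[x]-F_\tau'[0])h\|\le C\omega_0(\tau)\|h\|_*$, so it remains to prove \eqref{E1} and \eqref{E3} for the linear map $F_\tau'[0]$.

Let $g=-\partial h$; then $\|g\|_2$ is comparable to $\|h\|_*$. Up to a constant factor,
\[ \|F_\tau'[0]h\|^2=\sum_{j,l\ge0}\|V_t(gz^l\bar z^j)\|_{L^2(\Omega)}^2,\qquad V_tf(a)=\frac{2\tau}\pi\int fe_a\,dz,\quad t=\frac1{4\tau}. \]
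The operator $V_t$ is the Fourier multiplier $e^{it\xi_1\xi_2}$. It is unitary on $L^2(\R^2)$, which gives \eqref{E1}.

For \eqref{E3} we keep only $j=l=0$. Let $\vartheta$ be smooth, with $\vartheta=0$ on $D'$ and $\vartheta=1$ outside $\Omega$. The commutator of $\vartheta$ with $\partial_1\partial_2$ has order one, so Duhamel's formula gives $\|\vartheta V_tf\|_2\le C_0t\|f\|_{H^1}$ for $f$ supported in $D'$. Take for $f$ a mollification of $g$ at scale $\ell/\tau$, using a compactly supported kernel with enough vanishing moments. Then $\|f\|_{H^1}\le C_0\frac\tau\ell\|g\|_2$ and $\|g-f\|_2\le C_0(\ell/\tau)^{s-1}\|h\|_X$. Hence
\[ \|g\|_2\le\|V_tg\|_{L^2(\Omega)}+\|\vartheta V_tg\|_2\le C_0\big(\|F_\tau'[0]h\|+\ell^{-1}\|g\|_2+\ell^{s-1}\eps\|h\|_X\big). \]
Choosing $\ell=2C_0$ completes the proof.
\end{proof}

It remains to relate this setting to the measurements and to the conductivity. From now on $n\ge2$. The true conductivity is $\gamma^\dagger$, its parameter is $x^\dagger$, and $R$ is any number with
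\[ \|\log\gamma^\dagger\|_{H^s}\le R,\qquad\|x^\dagger\|_X+1\le R. \]
We are given $\Lambda^\delta$ with $\|\Lambda^\delta-\Lambda_{\gamma^\dagger}\|_{H^{1/2}\to H^{-1/2}}\le\delta$. Let $\pi_N$ project onto the spherical harmonics of degrees $1,\dots,N$, and define
\[ y^\delta=\Psi_\tau\big(\Lambda_1+\pi_N(\Lambda^\delta-\Lambda_1)\pi_N\big),\qquad N=\lceil10\tau/|\log r|\rceil. \]
Only $O(\tau^{n-1})$ fixed voltage patterns enter $y^\delta$.

\begin{lemma}\label{le:noise}
If $\tau$ is large and $\delta\le e^{-10\tau}$, then $\|y^\delta-F_\tau(x^\dagger)\|\le e^{-\tau}\le\eps/8$.
\end{lemma}
\begin{proof}
Let $E=\Lambda_{\gamma^\dagger}-\Lambda_1$. Let $f,g$ be normalized spherical harmonics of degrees $j,l$, with harmonic extensions $u_f,u_g$, and let $u$ solve \eqref{maineq} for $\gamma^\dagger$. The energy estimate gives $\|\nabla(u-u_f)\|_2\le C\|\nabla u_f\|_{L^2(D)}$. Therefore
\begin{equation}\label{decay}
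|\langle Ef,g\rangle|=\Big|\int_D(\gamma^\dagger-1)\nabla u\cdot\nabla u_g\,dz\Big|\le C(jl)^{\frac12}r^{j+l}.
\end{equation}
The multiplicities grow polynomially. So the Hilbert--Schmidt norm of $\pi_N(\Lambda^\delta-\Lambda_1)\pi_N-E$ on $L^2(\partial\Omega)$ is at most $CN^{C_0}(\delta+r^N)\le C\tau^{C_0}e^{-10\tau}$. The weights lie between $e^{-4\tau}$ and $e^{4\tau}$. Hence the noisy Cauchy data are the image of the exact ones under an operator $I+K$ with $\|K\|_{HS}\le C\tau^{C_0}e^{-2\tau}$. (For $n=2$, recover $f$ from $\partial_\theta f$ up to a constant.) Now apply Lemma~\ref{le:proj}.
\end{proof}

To a parameter $x$ we assign the conductivity $\gamma(x)=e^{2x}$ if $n=2$. If $n\ge3$, we put $\gamma(x)=v^2$, where $\Delta v=xv$ in $\Omega$ and $v=1$ on $\partial\Omega$.

\begin{lemma}\label{le:back}
If $x\in B_R$ and $\|x-x^\dagger\|_*\le c$, then $\gamma(x)$ is well defined and positive, and
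\[ \|\gamma(x)-\gamma^\dagger\|_{H^t(\Omega)}\le C\|x-x^\dagger\|_*^{\frac{s-t}{s-1}},\qquad1\le t\le s. \]
\end{lemma}
\begin{proof}
By interpolation it suffices to treat $t=1$ and $t=s$, which is immediate for $n=2$. Let $n\ge3$ and $v^\dagger=\sqrt{\gamma^\dagger}$. The form
\[ \int(|\nabla\phi|^2+x^\dagger\phi^2)\,dz=\int\gamma^\dagger|\nabla(\phi/v^\dagger)|^2dz \]
is coercive on $H_0^1(\Omega)$. By interpolation $\|x-x^\dagger\|_\infty$ is small, so $-\Delta+x$ is coercive as well. The equation $(-\Delta+x)(v-v^\dagger)=(x^\dagger-x)v^\dagger$ gives $\|v-v^\dagger\|_{H^1}\le C\|x-x^\dagger\|_*$, and elliptic regularity gives $\|v\|_{H^s}\le C$. In particular $v$ is uniformly close to $v^\dagger$, hence positive.
\end{proof}

\section{Tangential cone conditions}
The cone condition follows by combining the upper bound for the second derivative with the lower bound for differences.

\begin{theorem}\label{th:cone}
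Let $n\ge2$. For all $R,\eta>0$ there is a $\tau_0$ such that \eqref{cone} holds for all $\tau\ge\tau_0$ and all $x,\tilde x\in B_R$. Moreover, for $\tau\geq\tau_0$, condition \eqref{stc} holds on $B_R$ with this $\eta$ in each of the following cases:
\begin{enumerate}
\item[(i)] for $F_\tau$ and all pairs with $\|F_\tau(\tilde x)-F_\tau(x)\|\ge\eps$;
\item[(ii)] for the operator $x\mapsto(F_\tau(x),\eps x)\in Y\times X$ and all pairs;
\item[(iii)] for $F_\tau$ and all pairs with $\|\tilde x-x\|_X\le\lambda^{s-1}\|\tilde x-x\|_*$, provided that $\tau\ge C\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h=\tilde x-x$. By Taylor's formula and \eqref{E2}, the left-hand side of \eqref{cone} is at most $R\,\omega(\tau)|h|_\tau$. Now \eqref{E3} gives \eqref{cone} with a constant that tends to zero as $\tau\to\infty$. This also implies (i) and (ii). In case (iii), \eqref{E3} shows that
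\[ \eps\|h\|_X\le(\lambda/\tau)^{s-1}\|h\|_*\le\tfrac12\big(\|F_\tau(\tilde x)-F_\tau(x)\|+\eps\|h\|_X\big), \]
so that $\eps\|h\|_X\le\|F_\tau(\tilde x)-F_\tau(x)\|$.
\end{proof}

The hypothesis in (iii) is the inverse inequality for smooth splines on a uniform mesh of width comparable to $1/\lambda$. In the semidiscrete setting, neither the radius nor the cone constant deteriorates under refinement, as long as $\tau$ grows like the inverse mesh width.

If $\gamma$ itself is taken as the unknown, the result becomes local, with a radius independent of $\tau$.

\begin{corollary}
For all $R,\eta>0$ there are $\tau_0,\rho>0$ such that the map $\gamma\mapsto\Psi_\tau(\Lambda_\gamma)$ satisfies \eqref{cone}, with $H^s$ in place of $X$, whenever $\tau\ge\tau_0$, $\|\log\gamma\|_{H^s}\le R$ and $\|\tilde\gamma-\gamma\|_{H^s}\le\rho$.
\end{corollary}
\begin{proof}
Put $e=\tilde\gamma-\gamma$ and $\kappa=\log\sqrt\gamma$. The first-order Taylor remainder of $\gamma\mapsto\kappa$ is $e^2b$, where $b$ is a smooth function of $\gamma$ and $\tilde\gamma$. For $n\ge3$ we have $x=\Delta\kappa+|\nabla\kappa|^2$, with remainder $(\Delta+2\nabla\kappa\cdot\nabla)(e^2b)+|\nabla(\tilde\kappa-\kappa)|^2$. In both cases the $\|\cdot\|_0$-norm of the remainder is at most $C\|e\|_{H^1}\|e\|_{H^s}$. For $n\ge3$ this uses
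\[ \|e^2\|_{H^2}\le C\|e\|_{H^2}\|e\|_{H^{s-1}}\le C\|e\|_{H^1}\|e\|_{H^s}. \]
By \eqref{E1} and Lemma~\ref{le:back}, the change of variable adds at most $C\rho\|\tilde x-x\|_*$ to the left-hand side of \eqref{cone}. We conclude with \eqref{E3} and $\|\tilde x-x\|_X\le C\|e\|_{H^s}$.
\end{proof}

We come to the main result. Fix a step size $0<\mu\le L^{-2}$ and consider Landweber's method
\begin{equation}\label{land}
x_{k+1}=x_k-\mu F_\tau'[x_k]^*\big(F_\tau(x_k)-y^\delta\big),
\end{equation}
stopped at the first index $k_*$ with $\|F_\tau(x_{k_*})-y^\delta\|\le\tau^{1-s}$. Neither the step size nor the stopping rule involves $R$.

\begin{theorem}\label{th:land}
Let $n\ge2$, let $\gamma^\dagger$ satisfy Assumption~1, and let $x_0\in X$ be arbitrary. Take $R$ as above with $\|x_0\|_X\le R$. If $\tau\ge\tau_0(R)$ and $\delta\le e^{-10\tau}$, then $\|x_k-x^\dagger\|_X$ decreases for $k\le k_*$, and
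\[ k_*\le8R^2\mu^{-1}\tau^{2s-2},\qquad\|\gamma(x_{k_*})-\gamma^\dagger\|_{H^t(\Omega)}\le C\tau^{t-s}\quad(1\le t\le s). \]
Moreover, $x_{k_*}\to x^\dagger$ in $X$ as $\tau\to\infty$. In particular, with $\tau=\frac1{10}|\log\delta|$, the method converges from every initial guess as $\delta\to0$, and its $H^t$-error is $O(|\log\delta|^{t-s})$.
\end{theorem}
\begin{proof}
We adapt the monotonicity argument of \cite{HNS95}. Apply \eqref{cone} on $B_{3R}$ with $\eta=1/(16(1+R))$. Suppose that $\|x-x^\dagger\|_X\le2R$ and that $d=F_\tau(x)-y^\delta$ satisfies $\|d\|>\eps$. By Lemma~\ref{le:noise},
\[ \|d-F_\tau'[x](x-x^\dagger)\|\le\tfrac\eps8+\eta\big(\|d\|+\tfrac\eps8+2R\eps\big)\le\tfrac14\|d\|, \]
and hence
\begin{equation}\label{angle}
\big(F_\tau'[x](x-x^\dagger),d\big)_Y\ge\tfrac34\|d\|^2.
\end{equation}
Let $e_k=x_k-x^\dagger$, and let $d_k$ be the residual at $x_k$. By induction, \eqref{angle} and \eqref{E1} give
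\[ \|e_{k+1}\|_X^2\le\|e_k\|_X^2-\tfrac32\mu\|d_k\|^2+\mu^2L^2\|d_k\|^2\le\|e_k\|_X^2-\tfrac12\mu\eps^2,\qquad k<k_*. \]
This proves the monotonicity and the bound for $k_*$. At the stopping index, \eqref{E3} yields $\|e_{k_*}\|_*\le C\eps$, and Lemma~\ref{le:back} gives the rate.

For the convergence in $X$, consider any sequence $\tau\to\infty$. By \eqref{E1} and the compactness of $B_1$ for $\|\cdot\|_0$, the operators $F_\tau'[x^\dagger]^*F_\tau'[x^\dagger]$ converge in norm along a subsequence, to some $A$ with $0\le A\le L^2$. Letting $\tilde x\to x$ in \eqref{E3} shows that
\begin{equation}\label{E3lin}
|h|_\tau\le C\big(\|F_\tau'[x]h\|+\eps\|h\|_X\big),
\end{equation}
so $A$ is injective. By \eqref{E2} and Lemma~\ref{le:noise}, $e_k\to(I-\mu A)^ke_0$ for each fixed $k\le k_*$.

Passing to a further subsequence, $k_*$ is constant or tends to infinity. In the first case $e_{k_*}$ converges in $X$, and the limit is zero since $\|e_{k_*}\|_*\to0$. In the second case, monotonicity gives $\limsup\|e_{k_*}\|_X\le\|(I-\mu A)^ke_0\|_X$ for every $k$. The right-hand side tends to zero as $k\to\infty$, by the spectral theorem.
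\end{proof}

The same estimates rule out spurious critical points in Tikhonov regularization.

\begin{theorem}
If $\tau\ge\tau_0(R)$ and $\delta\le e^{-10\tau}$, then
\[ \mathcal T(x)=\|F_\tau(x)-y^\delta\|^2+\eps^2\|x\|_X^2 \]
has exactly one critical point in $B_R$. This point minimizes $\mathcal T$ over $B_R$ and satisfies the error bound of Theorem~\ref{th:land}.
\end{theorem}
\begin{proof}
By \eqref{E1} and compactness, $\mathcal T$ has a minimizer over $B_R$. Comparison with $x^\dagger$ bounds its squared norm by $\|x^\dagger\|_X^2+\frac1{64}$, so it is an interior critical point.

Let $x\in B_R$ be any critical point, with residual $d$. Testing the optimality condition with $x-x^\dagger$ and using \eqref{angle}, we find that $\|d\|\le\eps$ or $\frac34\|d\|^2\le2R^2\eps^2$. Thus $|x-x^\dagger|_\tau\le C\eps$ by \eqref{E3}, and Lemma~\ref{le:back} gives the error bound.

If $x+h\in B_R$ is a second critical point, then $|h|_\tau\le C\eps$. By \eqref{E2}, the residual has norm at most $C\eps$ on the whole segment $x+th$, $0\le t\le1$. Using \eqref{E3lin} and \eqref{E2} there, we get
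\[ \frac{d^2}{dt^2}\mathcal T(x+th)\ge c|h|_\tau^2-C\eps\,\omega(\tau)\|h\|_X|h|_\tau\ge\big(c-C\omega(\tau)\big)|h|_\tau^2. \]
The first derivative vanishes at both ends, so $h=0$ for large $\tau$.
\end{proof}

That no better than logarithmic rates are possible is due to Mandache \cite{Ma01}. We include a short argument showing that our exponent is the best one.

\begin{proposition}
Let $R>0$ and $1\le t\le s$. For all small $\delta$ there are conductivities $\gamma_\pm$ with $\|\log\gamma_\pm\|_{H^s}\le R$ such that
\[ \|\Lambda_{\gamma_+}-\Lambda_{\gamma_-}\|_{H^{1/2}\to H^{-1/2}}\le\delta,\qquad\|\gamma_+-\gamma_-\|_{H^t}\ge c\,|\log\delta|^{t-s}. \]
\end{proposition}
\begin{proof}
Fix $0\ne\phi\in C_c^\infty(0,1)$. The radial functions $\phi(N(2|z|/r-1)-j)$, $0\le j<N$, have disjoint supports in $D$. On their span, $\|e\|_{H^t}$ is comparable to $N^t\|e\|_2$. This is clear for integer $t$, and follows for the other $t\ge1$ by logarithmic convexity of the Sobolev norms.

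Consider the sphere $\|e\|_{H^s}=\rho$ in this span, with a small fixed $\rho$. The operators $\Lambda_{1\pm e}$ act on spherical harmonics of degree $l$ as scalars $\lambda_l(1\pm e)$. The map
\[ e\mapsto\big(\lambda_l(1+e)-\lambda_l(1-e)\big)_{l=1}^{N-1} \]
is odd and continuous, so it has a zero by the Borsuk--Ulam theorem. For this $e$, put $\gamma_\pm=1\pm e$. By \eqref{decay}, the two Dirichlet-to-Neumann maps differ by at most $Cr^{2N}$, while $\|e\|_{H^t}\ge cN^{t-s}$. Take the least $N$ with $Cr^{2N}\le\delta$.
\end{proof}

\begin{remark}\label{rem:end}\rm
The restriction to a ball is inessential. Let $\gamma-1$ have compact support in a bounded Lipschitz domain $\Omega_0$, scaled so that $\overline{\Omega}_0\subset D$, and extend $\gamma$ by $1$. Then $\langle\Lambda_\gamma f,f\rangle$ is the minimum of
\[ \int_{\Omega\setminus\Omega_0}|\nabla u|^2dz+\langle\Lambda_\gamma^{\Omega_0}u,u\rangle \]
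over all $u$ with trace $f$ on $\partial\Omega$. This coercive problem transfers symmetrized noisy data from $\partial\Omega_0$ to $\partial\Omega$, with error $O(\delta)$.

For exact data, one may double $\tau$ whenever \eqref{land} stops and continue from the last iterate. The proof of Theorem~\ref{th:land} applies to each stage, and the stopped conductivities converge to $\gamma^\dagger$ in $H^t$ for every $t<s$.

The results have two limitations. They are asymptotic, so the admissible noise level decreases as $R$ grows, and we have not tested which $\tau$ suffice in practice. Also, Assumption~1 excludes jumps, although for $n=2$ it admits every space $H^s$ that embeds into $L^\infty$. Whether a weighted cone condition holds for piecewise smooth conductivities is not decided here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS19} G.~S. Alberti and M.~Santacesaria, \emph{Calder\'on's inverse problem with a finite number of measurements}, Forum Math. Sigma, 7 (2019), e35.
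\bibitem{AFR16} K.~Astala, D.~Faraco, and K.~M. Rogers, \emph{Unbounded potential recovery in the plane}, Ann. Sci. \'Ec. Norm. Sup\'er., 49 (2016).
\bibitem{BRV97} J.~A. Barcel\'o, A.~Ruiz, and L.~Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal., 150 (1997).
\bibitem{Br01} R.~M. Brown, \emph{Estimates for the scattering map associated with a two-dimensional first-order system}, J. Nonlinear Sci., 11 (2001).
\bibitem{BU97} R.~M. Brown and G.~Uhlmann, \emph{Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions}, Comm. Partial Differential Equations, 22 (1997).
\bibitem{Bu08} A.~L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl., 16 (2008).
\bibitem{Ca80} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, in Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980.
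\bibitem{CS97} A.~Carbery and F.~Soria, \emph{Pointwise Fourier inversion and localisation in $\R^n$}, J. Fourier Anal. Appl., 3 (1997).
\bibitem{HQS12} M.~V. de~Hoop, L.~Qiu, and O.~Scherzer, \emph{Local analysis of inverse problems: H\"older stability and iterative reconstruction}, Inverse Problems, 28 (2012).
\bibitem{HT13} B.~Haberman and D.~Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J., 162 (2013).
\bibitem{Hae96} P.~H\"ahner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations, 128 (1996).
\bibitem{HNS95} M.~Hanke, A.~Neubauer, and O.~Scherzer, \emph{A convergence analysis of the Landweber iteration for nonlinear ill-posed problems}, Numer. Math., 72 (1995).
\bibitem{Ha23} B.~Harrach, \emph{The Calder\'on problem with finitely many unknowns is equivalent to convex semidefinite optimization}, SIAM J. Math. Anal., 55 (2023).
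\bibitem{Ka24} B.~Kaltenbacher, \emph{Convergence rates under a range invariance condition with application to electrical impedance tomography}, arXiv:2403.18704.
\bibitem{Ki21} S.~Kindermann, \emph{On the tangential cone condition for electrical impedance tomography}, arXiv:2105.02635.
\bibitem{KLY25} M.~V. Klibanov, J.~Li, and Z.~Yang, \emph{Convexification with the viscosity term for electrical impedance tomography}, arXiv:2503.07916.
\bibitem{KLZ19} M.~V. Klibanov, J.~Li, and W.~Zhang, \emph{Electrical impedance tomography with restricted Dirichlet-to-Neumann map data}, arXiv:1803.11193.
\bibitem{KLMS09} K.~Knudsen, M.~Lassas, J.~L. Mueller, and S.~Siltanen, \emph{Regularized D-bar method for the inverse conductivity problem}, Inverse Probl. Imaging, 3 (2009).
\bibitem{Ma01} N.~Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, 17 (2001).
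\bibitem{Na88} A.~I. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math., 128 (1988).
\bibitem{NRT20} A.~Nachman, I.~Regev, and D.~Tataru, \emph{A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on}, Invent. Math., 220 (2020).
\bibitem{No88} R.~G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl., 22 (1988).
\bibitem{No09} R.~G. Novikov, \emph{An effectivization of the global reconstruction in the Gel'fand--Calder\'on inverse problem in three dimensions}, Contemp. Math., 494 (2009).
\bibitem{SU87} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987).
\bibitem{ZZH26} K.~Zhu, M.~Zhong, and B.~Harrach, \emph{Global convex recovery of inclusion conductivities in electrical impedance tomography from finitely many electrodes}, arXiv:2612.40032.
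\end{thebibliography}
\end{document}
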